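# A short derivation of the dynamical correlation functions for Plancherel measure on partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Olshanski attached a Markov process on Young diagrams to every southeast-directed curve in a quadrant, and found that its dynamical correlation functions are minors of the extended discrete Bessel kernel. We deduce this theorem directly from the jump rates. The determinant comes from expanding a product of rank one perturbations of a finite identity matrix. We also give short proofs of the bulk and edge scaling limits. The published bulk limit is valid in the stationary case but needs an extra parameter for general curves, and we prove the corrected statement.

## Introduction

The *poissonized Plancherel measure* with parameter $\theta>0$ gives a Young diagram $\lambda$ with $|\lambda|$ boxes the weight
$$M_\theta(\lambda)=e^{-\theta}\theta^{|\lambda|}\Big(\frac{\dim\lambda}{|\lambda|!}\Big)^2,$$
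where $\dim\lambda$ counts the standard tableaux of shape $\lambda$. By a theorem of Borodin–Okounkov–Olshanski [BOO] and Johansson [Jo1], the numbers $\lambda_i-i+\frac12$ then form a determinantal point process. Borodin and Olshanski [BO1] introduced Markov processes with these measures as their one-time distributions. Their main result is a determinantal formula for the space-time correlations [BO1, Theorem 3.3], together with its two scaling limits.

Several proofs of this formula are known. In [BO1] it is obtained by degeneration from the z-measures, whose treatment in [BO2] uses Meixner polynomials, the Eynard–Mehta theorem and analytic continuation. A shorter route is to compute the transition function, recognize a Schur process, and derive the correlation functions of that process. The last step can be done in three ways.

- Okounkov–Reshetikhin [OR] use the infinite wedge space, its creation and annihilation operators, their commutation with vertex operators, and Wick's formula. Prähofer–Spohn [PS] treated a special family of curves with fermions.
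- Johansson [Jo2] and Borodin–Rains [BR] use determinantal transition weights and the Eynard–Mehta theorem. One must then invert a Gram matrix of growing size, which is the hard step.
- Aggarwal [Ag] uses Macdonald difference operators.

The proof below needs none of these tools, and no symmetric functions. We solve the forward equation, which expresses any multi-time expectation through a product of conjugates $g^{-1}fg$ of diagonal operators (§1). Only then do we restrict the diagrams to an $N\times N$ square. The order of these steps is the point: the truncated model need not be probabilistic, but its partition function is exactly 1 and there is no Gram matrix to invert. Each factor $g^{-1}fg$ becomes an exterior power of a finite matrix of the form "identity plus rank one". The identity $\det(1+XY)=\det(1+YX)$ then gives both the determinant and its kernel (§§2–3).

The scaling limits are proved in §4. There we also show that the bulk limit depends on the direction of the curve, contrary to what is stated in [BO1, Theorem 4.2]. The Robinson–Schensted description of the processes [BO1, §2] is neither used nor reproved.

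Several ingredients are borrowed. The operators $U,D$ of §1 are those of Stanley [St] and Fomin. Conjugating the observables so that only the empty diagram remains at both ends is an idea of Okounkov [Ok], also used in [OR], and Lemma 2.1 is the standard finite form of the wedge construction. The closest linear algebra is in Borodin–Corwin–Remenik [BCR]: Lemma 2.2 is a finite rank version of their identity between extended and path-integral kernels. The geometric series in its proof appears in Tracy–Widom [TW] and in the accumulation of Householder reflections [J+]. The difference operator in Proposition 4.1 is used as in [BO3] and [Ol], and Lemma 4.4 is the classical saddle point estimate for Bessel functions. All of these are proved here in the form needed.

## 1. Transition function of the Markov processes

Let $\mathbb Y$ be the set of Young diagrams. We write $\mu\nearrow\lambda$ if $\lambda$ is $\mu$ with one box added. On the space with basis $|\lambda\rangle$, $\lambda\in\mathbb Y$, put
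$$U|\lambda\rangle=\sum_{\nu:\,\lambda\nearrow\nu}|\nu\rangle,\qquad D|\lambda\rangle=\sum_{\mu:\,\mu\nearrow\lambda}|\mu\rangle .$$
Then $DU-UD=1$. Indeed, two distinct diagrams have a common upper neighbor (their union) exactly when they have a common lower neighbor (their intersection), and each diagram has one more addable box than removable boxes.

For $|\lambda|=n$ we have $\dim\lambda=\langle\lambda|U^n|\varnothing\rangle=\langle\varnothing|D^n|\lambda\rangle$. Since $\langle\varnothing|U=0$, it follows that
$$\sum_{\mu:\,\mu\nearrow\lambda}\dim\mu=\dim\lambda\quad(n\ge1),\qquad \sum_{\nu:\,\lambda\nearrow\nu}\dim\nu=\langle\varnothing|D^{n+1}U|\lambda\rangle=(n+1)\dim\lambda. \tag{1.1}$$

A curve $C=(u(t),v(t))$ is *admissible* if $u,v$ are positive, continuous and piecewise $C^1$, with $\dot u\ge0\ge\dot v$ and $(\dot u,\dot v)\ne(0,0)$. Put $\theta(t)=u(t)v(t)$.

**Definition 1.1** ([BO1, §1]). The Markov process $\Lambda_C$ on $\mathbb Y$ has distribution $M_{\theta(t)}$ at time $t$. Its jump rates from a diagram $\lambda$ with $n$ boxes are
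$$Q_t(\lambda,\nu)=\dot u\,v\,\frac{\dim\nu}{(n+1)\dim\lambda}\quad(\lambda\nearrow\nu),\qquad Q_t(\lambda,\mu)=-\frac{\dot v}{v}\,\frac{n\dim\mu}{\dim\lambda}\quad(\mu\nearrow\lambda).$$

By (1.1), the total rate is $q_t(\lambda)=\dot uv-|\lambda|\dot v/v$. The upward jumps form a Poisson process of intensity $v\,du$, so there is no explosion.

We shall use products of exponentials $e^{c_jX_j}$, with $X_j\in\{U,D\}$, and bounded diagonal operators. Applied to $|\lambda\rangle$, such a product is a sum over walks on $\mathbb Y$ starting at $\lambda$. A diagram with $m$ boxes has at most $\sqrt{2m}$ removable boxes, so at most $(2\sqrt{2|\lambda|+2k}+1)^k$ of these walks have $k$ steps. Each contributes $O((\sum|c_j|)^k/k!)$ in absolute value. Hence *these sums converge absolutely*, locally uniformly in the $c_j$. We may therefore rearrange and differentiate them, and use the following consequences of $DU-UD=1$:
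$$e^{aD}U=(U+a)e^{aD},\qquad e^{aD}e^{bU}=e^{ab}e^{bU}e^{aD}. \tag{1.2}$$

Set
$$g_t=e^{-v(t)D}e^{u(t)U},\qquad w_t(\lambda)=\langle\varnothing|g_t^{-1}|\lambda\rangle=v(t)^{|\lambda|}\frac{\dim\lambda}{|\lambda|!}.$$
By (1.2), $g_t|\varnothing\rangle=e^{-uv}e^{uU}|\varnothing\rangle$, so
$$M_{\theta(t)}(\lambda)=w_t(\lambda)\,\langle\lambda|g_t|\varnothing\rangle. \tag{1.3}$$

**Proposition 1.2.** *For $s\le t$,*
$$\operatorname{Prob}\{\Lambda_C(t)=\mu\mid\Lambda_C(s)=\lambda\}=\frac{w_t(\mu)}{w_s(\lambda)}\,\langle\mu|g_tg_s^{-1}|\lambda\rangle. \tag{1.4}$$

*Proof.* Call the right-hand side $p_t(\mu)$. It sums to 1 over $\mu$ by the definition of $w$. It is nonnegative because, by (1.2), $g_tg_s^{-1}$ is a positive multiple of $e^{(u(t)-u(s))U}e^{(v(s)-v(t))D}$.

The rate $Q_t(\nu,\mu)$ equals $w_t(\mu)/w_t(\nu)$ times $\dot u$ for an upward jump, and times $-\dot v$ for a downward one. Also
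$$\dot g_t=(\dot uU-\dot vD-\dot uv)\,g_t,\qquad \dot w_t(\mu)=|\mu|\,\frac{\dot v}{v}\,w_t(\mu).$$
So $p$ solves the forward equation
$$\dot p_t(\mu)=\sum_\nu p_t(\nu)Q_t(\nu,\mu)-q_t(\mu)p_t(\mu),\qquad p_s(\mu)=\delta_{\lambda\mu}.$$
Every nonnegative solution dominates the transition function: iterating the integral form of the equation $k$ times bounds $p_t(\mu)$ from below by the probability of going from $\lambda$ to $\mu$ with fewer than $k$ jumps. Both have total mass 1, so they coincide. ∎

In particular, (1.3) and (1.4) confirm that the measures $M_{\theta(t)}$ are consistent with the rates. When we multiply these formulas along $t_1\le\dots\le t_n$, all factors $w$ except the last cancel. Thus, for bounded functions $f_i$ on $\mathbb Y$, viewed as diagonal operators,
$$\mathbb E\prod_{i=1}^n f_i(\Lambda_C(t_i))=\langle\varnothing|\,(g_{t_n}^{-1}f_ng_{t_n})\cdots(g_{t_1}^{-1}f_1g_{t_1})\,|\varnothing\rangle. \tag{1.5}$$

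## 2. Interpretation via finite matrices

Let $\mathbb Z'=\mathbb Z+\frac12$, and encode $\lambda$ by the particle configuration
$$\mathcal L(\lambda)=\{\lambda_i-i+\tfrac12: i\ge1\}\subset\mathbb Z'.$$
Adding a box moves one particle a step to the right, onto a vacant site.

Let $V_N$ be the $2N$-dimensional space with basis $e_x$, where $x\in\mathbb Z'$ and $|x|<N$. Let $E_x$ be the coordinate projection onto $e_x$. Let $R_N$ be the shift $e_x\mapsto e_{x+1}$, which kills the last basis vector, and let $R_N^*$ be its transpose. The diagrams inside the $N\times N$ square label the standard basis of $\bigwedge^NV_N$:
$$|\lambda\rangle=e_{\lambda_1-1/2}\wedge e_{\lambda_2-3/2}\wedge\dots\wedge e_{\lambda_N-N+1/2}.$$
Denote by $U_N,D_N$ the compressions of $U,D$ to this space.

**Lemma 2.1.** *We have $\bigwedge^Ne^{cR_N}=e^{cU_N}$ and $\bigwedge^Ne^{cR_N^*}=e^{cD_N}$. The operator $\bigwedge^N(1+zE_x)$ is multiplication by $1+z\mathbf 1_{x\in\mathcal L(\lambda)}$.*

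*Proof.* The generator of the one-parameter group $\bigwedge^Ne^{cR_N}$ applies $R_N$ to each factor of a wedge in turn. A term vanishes if the particle lands on an occupied site or leaves the window. Otherwise the order of the factors is preserved, so no sign appears. Hence the generator is $U_N$. The same argument applies to $D_N$, and the last claim is immediate. ∎

Let $P$ be the projection onto the span of the $e_x$ with $x<0$. For a matrix $X$ on $V_N$, the number $\langle\varnothing|\bigwedge^NX|\varnothing\rangle$ is the principal minor of $X$ on the negative indices. We denote it by $\det_-X$.

**Lemma 2.2.** *For any column vectors $\mathbf a_1,\dots,\mathbf a_n$ and row vectors $\mathbf b_1,\dots,\mathbf b_n$,*
$${\det}_-\big[(1+\mathbf a_n\mathbf b_n)\cdots(1+\mathbf a_1\mathbf b_1)\big]=\det_{1\le i,j\le n}\big[\delta_{ij}+\mathbf b_i(P-\mathbf 1_{i>j})\mathbf a_j\big].$$

*Proof.* Let $A$ have columns $\mathbf a_j$, let $B$ have rows $\mathbf b_i$, and let $L$ be the strictly lower triangular matrix with entries $\mathbf 1_{i>j}\,\mathbf b_i\mathbf a_j$. Multiplied out, the product is
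$$1+A(1+L+L^2+\cdots)B=1+A(1-L)^{-1}B.$$
Since $\det(1-L)=1$, its minor equals
$$\det\big(1+PA(1-L)^{-1}B\big)=\det\big(1+(1-L)^{-1}BPA\big)=\det(1-L+BPA).\qquad∎$$

## 3. Dynamical correlation functions

From now on $C$ is parametrized by its *interior time* $t=\frac12\ln(u/v)+\mathrm{const}$, and $r_t=\sqrt{\theta(t)}$. The Bessel functions are given by
$$F_r(\omega)=e^{r(\omega-\omega^{-1})}=\sum_{m\in\mathbb Z}J_m(2r)\,\omega^m .$$

**Definition 3.1.** For pairwise distinct pairs $(t_i,x_i)$ with $x_i\in\mathbb Z'$, put
$$\rho_n(t_1,x_1;\dots;t_n,x_n)=\operatorname{Prob}\{x_i\in\mathcal L(\Lambda_C(t_i))\text{ for all }i\}.$$

**Theorem 3.2** ([BO1, Theorem 3.3]). *Let $C$ be any admissible curve.*

(i) *For every $n$ we have $\rho_n(t_1,x_1;\dots;t_n,x_n)=\det[K_C(t_i,x_i;t_j,x_j)]_{i,j=1}^n$, where*
$$K_C(s,x;t,y)=\pm\sum_{a\in\mathbb Z',\,a>0}e^{-a|s-t|}J_{x\pm a}(2r_s)\,J_{y\pm a}(2r_t), \tag{3.1}$$
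*with the upper signs for $s\ge t$ and the lower signs for $s<t$.*

(ii) *Equivalently,*
$$K_C(s,x;t,y)=\frac{e^{(s-t)/2}}{(2\pi i)^2}\oint\!\!\oint\frac{F_{r_s}(\omega_1)F_{r_t}(\omega_2)}{e^{s-t}\omega_1\omega_2-1}\,\frac{d\omega_1\,d\omega_2}{\omega_1^{x+1/2}\,\omega_2^{y+1/2}}. \tag{3.2}$$
*Both contours wind once counterclockwise around $0$. The contour $\{\omega_1\}$ lies outside $\{e^{t-s}\omega_2^{-1}\}$ for $s\ge t$, and inside it for $s<t$.*

*Proof.* We may assume that $t_1\le\dots\le t_n$. After a shift of time we also have $u=r_te^t$ and $v=r_te^{-t}$. Take $f_i=1+z_i\mathbf 1_{x_i\in\mathcal L(\lambda)}$ in (1.5), so that $\rho_n$ is the coefficient of $z_1\cdots z_n$.

Replace $U,D$ by $U_N,D_N$ on the right of (1.5), where $N>\max|x_i|$. Put $G_i=e^{-v(t_i)R_N^*}e^{u(t_i)R_N}$. By Lemma 2.1, the result is
$${\det}_-\big[(1+z_nG_n^{-1}E_{x_n}G_n)\cdots(1+z_1G_1^{-1}E_{x_1}G_1)\big].$$
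By Lemma 2.2 with $\mathbf a_i=G_i^{-1}e_{x_i}$ and $\mathbf b_i=z_ie_{x_i}^*G_i$, this equals
$$\det[\delta_{ij}+z_ik_{ij}],\qquad k_{ij}=\big(G_i(P-\mathbf 1_{i>j})G_j^{-1}\big)(x_i,x_j).$$

Now let $N\to\infty$. The truncation only discards the walks that leave the square, so by absolute convergence we recover (1.5). The contractions $R_N,R_N^*$ tend strongly to the shift $R$ on $\ell^2(\mathbb Z')$ and to its inverse. Hence $\rho_n=\det[k_{ij}]$, where now $G_i=e^{u(t_i)R-v(t_i)R^{-1}}$. Here $\mathbf 1_{i>j}$ may be replaced by $\mathbf 1_{t_i>t_j}$, because if $i\ne j$ and $t_i=t_j$, then $G_iG_j^{-1}=1$ and $x_i\ne x_j$.

It remains to read off the entries. The operator $G=e^{uR-vR^{-1}}$ is $F_{r_t}(e^tR)$, and $1/F_r(\omega)=F_r(\omega^{-1})$. Therefore
$$G(x,-a)=e^{t(x+a)}J_{x+a}(2r_t),\qquad G^{-1}(-a,x)=e^{-t(x+a)}J_{x+a}(2r_t).$$
The factor $P$ selects $a>0$, while $P-1$ selects $a<0$ with a minus sign. Thus
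$$k_{ij}=e^{t_ix_i-t_jx_j}\,K_C(t_j,x_j;t_i,x_i).$$
Conjugation and transposition do not change a determinant, so (i) follows.

For (ii), deform the contours to circles and expand
$$\frac{e^{(s-t)/2}}{e^{s-t}\omega_1\omega_2-1}=\pm\sum_{a\in\mathbb Z',\,\pm a>0}e^{-a(s-t)}(\omega_1\omega_2)^{-a-1/2}.$$
Termwise integration gives (3.1). ∎

**Remark 3.3.** For $s=t$ and $r=r_t$ we recover the theorem of [BOO] and [Jo1], with the discrete Bessel kernel
$$K_r(x,y)=\sum_{a>0}J_{x+a}(2r)J_{y+a}(2r).$$
Since $|F_r|=1$ on the unit circle, the functions $x\mapsto J_{x+a}(2r)$, $a\in\mathbb Z'$, form an orthonormal basis of $\ell^2(\mathbb Z')$. So $K_r$ is an orthogonal projection, and $|K_r(x,y)|\le1$.

## 4. Scaling limits

In this section $C=C_\theta$ is a family of admissible curves with $r_T=\sqrt\theta$ for a fixed $T$, and $\theta\to\infty$. Since $r_te^t$ is nondecreasing and $r_te^{-t}$ is nonincreasing,
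$$|\ln r_s-\ln r_t|\le|s-t|. \tag{4.1}$$

The dynamical kernel is a convolution of the static one. Given $s,t,x$, define $\gamma_k$ by
$$\sum_{k\in\mathbb Z}\gamma_k\omega^k=e^{x(s-t)}\frac{F_{r_s}(e^{t-s}\omega)}{F_{r_t}(\omega)}=e^{x(s-t)+\alpha\omega+\beta/\omega}, \tag{4.2}$$
where $\alpha=r_se^{t-s}-r_t$ and $\beta=r_t-r_se^{s-t}$. Comparing coefficients gives $e^{-a(s-t)}J_{x+a}(2r_s)=\sum_k\gamma_kJ_{x-k+a}(2r_t)$. Hence, by (3.1) and Remark 3.3,
$$K_C(s,x;t,y)+\mathbf 1_{s<t}\,\gamma_{x-y}=\sum_{a>0}e^{-a(s-t)}J_{x+a}(2r_s)J_{y+a}(2r_t)=\sum_k\gamma_kK_{r_t}(x-k,y). \tag{4.3}$$

### Bulk

Fix $c\in(-2,2)$ and put $\phi=\arccos(c/2)$. We first treat a single time.

**Proposition 4.1** ([BOO]). *If $r\to\infty$, $x_0\in\mathbb Z'$ and $x_0/r\to c$, then for $m,m'\in\mathbb Z$*
$$K_r(x_0+m,x_0+m')\to\frac1{2\pi}\int_{-\phi}^{\phi}e^{-i(m-m')\psi}\,d\psi .$$

*Proof.* By the recurrence $J_{k-1}(2r)+J_{k+1}(2r)=\frac krJ_k(2r)$, the basis vectors $j_a(m)=J_{x_0+m+a}(2r)$ satisfy $Hj_a=\frac ar j_a$, where
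$$(Hf)(m)=f(m+1)+f(m-1)-\frac{x_0+m}{r}f(m).$$
Let $f$ be real and finitely supported, and put $\hat f(\psi)=\sum f(m)e^{im\psi}$. The measure $\sum_a(f,j_a)^2\delta_{a/r}$ has moments
$$(H^kf,f)\to\frac1{2\pi}\int_{-\pi}^\pi(2\cos\psi-c)^k\,|\hat f(\psi)|^2d\psi .$$
The limits are the moments of a compactly supported measure without atoms. So the mass of $(0,\infty)$ converges, that is,
$$\sum_{a>0}(f,j_a)^2\to\frac1{2\pi}\int_{-\phi}^\phi|\hat f|^2d\psi.$$
Polarization finishes the proof. ∎

Define
$$S_c(h,\kappa;m)=\frac1{2\pi i}\int_{e^{-i\phi}}^{e^{i\phi}}e^{-h(\omega+\omega^{-1}-c)+\kappa(\omega-\omega^{-1})}\frac{d\omega}{\omega^{m+1}},$$
along the arc of the unit circle through $1$ if $h\ge0$, and through $-1$ if $h<0$.

**Theorem 4.2.** *Let $(\tau_i,m_i)\in\mathbb R\times\mathbb Z$, $i=1,\dots,n$, be pairwise distinct. Suppose that $x_0\in\mathbb Z'$, $x_0/\sqrt\theta\to c$ and $\sqrt\theta\,(t_i-T)\to\tau_i$. Then the numbers $\kappa_{ij}=r_{t_i}-r_{t_j}$ stay bounded, and*
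$$\rho_n(t_1,x_0+m_1;\dots;t_n,x_0+m_n)=\det\big[S_c(\tau_i-\tau_j,\kappa_{ij};m_i-m_j)\big]+o(1).$$

*Proof.* Consider the entry with $(s,x)=(t_i,x_0+m_i)$ and $(t,y)=(t_j,x_0+m_j)$, and put $h=\tau_i-\tau_j$. By (4.1), $r_t\sim\sqrt\theta$ and $|\kappa_{ij}|\le|h|+o(1)$. Passing to a subsequence, we may assume that $\kappa_{ij}\to\kappa$.

Then $\alpha\to\kappa-h$, $\beta\to-\kappa-h$ and $x(s-t)\to ch$. So (4.2) converges, locally uniformly in $\omega\ne0$, to the exponential in the definition of $S_c$. Hence the sequence $(\gamma_k)$ converges in $\ell^1$. By Proposition 4.1 and the bound $|K_r|\le1$, the last sum in (4.3) tends to the integral along the arc through $1$.

The term $\gamma_{x-y}$ tends to the integral over the whole circle. For $h>0$ it is absent. For $h<0$, subtracting it switches to the arc through $-1$. For $h=0$ it can occur only if $i\ne j$; then $\kappa=0$ and $m_i\ne m_j$, so it tends to zero. ∎

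**Remark 4.3.** If all $\kappa_{ij}\to0$, this is the formula of [BO1, Theorem 4.2]. That covers the stationary processes $uv=\theta$, and the lines $u+v=\mathrm{const}$ near their midpoints.

In [BO1] the formula with $\kappa=0$ is asserted for all families of curves, and in that generality it is false. Take $c=0$, $n=2$, $m_1=m_2$ and $\tau_1-\tau_2=h>0$. The determinant in Theorem 4.2 is $\frac14+I(\kappa_{12})^2$, where
$$I(\kappa)=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}e^{-2h\cos\psi}\cos(2\kappa\sin\psi)\,d\psi .$$
For the horizontal lines $u=\sqrt\theta\,e^{2t}$, $v=\sqrt\theta$, with $T=0$, we have $\kappa_{12}\to h$. Since $|I(h)|<I(0)$, the limit differs from the stationary one. For a wider family of extensions of the discrete sine kernel, see [B, §4].

### Edge

Here we need one estimate.

**Lemma 4.4.** *Let $\varepsilon\to0$ and $r\varepsilon^3\to1$. For $m\in\mathbb Z$ put $\xi=\varepsilon(m-2r)$. For each $b>0$ we have $\varepsilon^{-1}J_m(2r)=O(e^{-b\xi})$, uniformly in $m$. If $\xi\to\xi_0$, then $\varepsilon^{-1}J_m(2r)\to\operatorname{Ai}(\xi_0)$.*

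*Proof.* Substitute $\omega=e^{\varepsilon\zeta}$, $\zeta=b+iy$, in Cauchy's formula for the coefficients of $F_r$:
$$\varepsilon^{-1}J_m(2r)=\frac1{2\pi}\int_{|y|\le\pi/\varepsilon}e^{2r(\sinh\varepsilon\zeta-\varepsilon\zeta)-\xi\zeta}\,dy .$$
The expression $2r(\sinh\varepsilon\zeta-\varepsilon\zeta)$ tends to $\zeta^3/3$. Since $1-\cos\psi\ge2\psi^2/\pi^2$ for $|\psi|\le\pi$, for small $\varepsilon$ its real part is
$$2r(\sinh\varepsilon b-\varepsilon b)-2r\sinh(\varepsilon b)(1-\cos\varepsilon y)\le\mathrm{const}-by^2/3 .$$
This gives the bound. Dominated convergence gives the limit $\frac1{2\pi}\int_{\mathbb R} e^{\zeta^3/3-\xi_0\zeta}dy=\operatorname{Ai}(\xi_0)$. ∎

The *extended Airy kernel* is
$$\mathcal A(\tau;\xi,\eta)=\pm\int_0^\infty e^{-|\tau|p}\operatorname{Ai}(\xi\pm p)\operatorname{Ai}(\eta\pm p)\,dp,$$
with the upper signs for $\tau\ge0$ and the lower signs for $\tau<0$.

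**Theorem 4.5** ([BO1, Theorem 4.4]). *Put $\varepsilon=\theta^{-1/6}$. Suppose that $(t_i-T)/\varepsilon\to\tau_i$ and $\varepsilon(x_i-2r_{t_i})\to\xi_i$, and that $t_i=t_j$ whenever $(\tau_i,\xi_i)=(\tau_j,\xi_j)$. Then*
$$\varepsilon^{-n}\rho_n(t_1,x_1;\dots;t_n,x_n)\to\det\big[\mathcal A(\tau_i-\tau_j;\xi_i,\xi_j)\big].$$

*Proof.* Take $(s,x)=(t_i,x_i)$, $(t,y)=(t_j,x_j)$ and $\tau=\tau_i-\tau_j$. By (4.1), Lemma 4.4 applies to both $r_s$ and $r_t$. Passing to a subsequence, we may assume that the order of $s$ and $t$ is fixed.

The series (3.1), divided by $\varepsilon$, is a Riemann sum in $p=\varepsilon a$. If $s\ge t$, its integrand is $O(e^{-2p})$, by the lemma with $b=1$. If $\tau<0$, it is $O(e^{-|\tau|p/4})$, by the lemma with $b=|\tau|/4$. In both cases $\varepsilon^{-1}K_C\to\mathcal A(\tau;\xi_i,\xi_j)$ by dominated convergence.

There remains the case $0<h=t-s=o(\varepsilon)$, in which $\xi_i\ne\xi_j$. The middle sum in (4.3), divided by $\varepsilon$, tends to $\mathcal A(0;\xi_i,\xi_j)$ as before. So we must show that $\gamma_{x-y}=o(\varepsilon)$.

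Here $\alpha,\beta\ge0$ by (4.1). Put $\sigma^2=\alpha+\beta$ and $m=x-y-\alpha+\beta$. Then
$$\sigma^2=2r_s\sinh h=o(\varepsilon^{-2}),\qquad \sigma^2-xh\to0,\qquad \varepsilon m=\varepsilon(x-y-2r_s\cosh h+2r_t)\to\xi_i-\xi_j .$$
By (4.2),
$$\gamma_{x-y}=\frac{e^{\sigma^2-xh}}{2\pi}\int_{-\pi}^\pi\chi(\psi)e^{-im\psi}d\psi,\qquad \chi(\psi)=e^{\alpha(e^{i\psi}-1-i\psi)+\beta(e^{-i\psi}-1+i\psi)}.$$
Integrate by parts twice. There are no boundary terms, because $\chi e^{-im\psi}$ and $\chi'e^{-im\psi}$ are $2\pi$-periodic. Since $|\chi''|\le(\sigma^2+\sigma^4\psi^2)e^{-2\sigma^2\psi^2/\pi^2}$, we obtain $\gamma_{x-y}=O(\sigma/m^2)=o(\varepsilon)$. ∎

**Remark 4.6.** The conditions on coinciding limit points in Theorems 4.2 and 4.5 are not spelled out in [BO1], but they cannot be dropped. If $x_1=x_2$ and $t_2-t_1\to0$ fast enough, then $\rho_2\sim\rho_1$, while the limiting determinant vanishes. Also, the formula for $\mathcal A$ printed in [BO1] has a superfluous exponential factor when $\tau<0$.

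**Corollary 4.7.** *Let $l(t)$ be the length of the first row of $\Lambda_{C_\theta}(t)$. The finite-dimensional distributions of $\tau\mapsto\varepsilon\,(l(T+\varepsilon\tau)-2r_{T+\varepsilon\tau})$ converge to those of the Airy process.*

*Proof.* Fix distinct $\tau_1,\dots,\tau_n$, and choose $b>0$ with $4b\le|\tau_i-\tau_j|$ for $i\ne j$. At the corresponding times, Lemma 4.4 and (3.1) give $\varepsilon^{-1}K_C=O(e^{-b(\xi+\eta)})$, uniformly in the rescaled positions $\xi,\eta$.

An upper bound on $l(t)$ says that a half-line contains no particles. By inclusion–exclusion, the joint distribution function is therefore the Fredholm series of $K_C$ on a union of half-lines. By Hadamard's inequality, its $k$th term is at most $\mathrm{const}^k\,k^{k/2}/k!$ in absolute value. By dominated convergence, the series tends to the Fredholm series of $\mathcal A$, which defines the Airy process [PS], [Jo2]. ∎
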